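# Consistency of the equal-opportunity plug-in classifier from the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chzhen, Denis, Hebiri, Oneto and Pontil (2019) proved that their semi-supervised plug-in classifier is asymptotically fair and asymptotically optimal under Equal Opportunity. We give a one-page proof for the same estimator. It uses monotonicity and the weak law of large numbers at three fixed parameter values, with no uniform convergence theorem, dual problem or intermediate oracle. It needs fewer hypotheses and proves more: the classifier itself converges to the optimal fair classifier. A separate complement settles an endpoint ambiguity in the original hypotheses and gives a finite-sample bound.

## 1. The theorem

Let $(X,S,Y)$ take values in $\mathbb R^d\times\{0,1\}\times\{0,1\}$. Write $P$ for the law of $Z=(X,S)$, write $Pf=\int f\,dP$, and let $I_s$ be the indicator of the group $\{S=s\}$. Put
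$$
\eta(z)=\Pr(Y=1\mid Z=z),\qquad p_s=P[\eta I_s],\qquad p=\min(p_0,p_1).
$$
We assume $p>0$, so that both true positive rates are defined.

A classifier $g$ is a measurable $\{0,1\}$-valued function of $z$. Its risk is $R(g)=\Pr(g(Z)\ne Y)$, and its unfairness is
$$
\Delta(g)=\bigl|\Pr(g(Z)=1\mid Y=1,S=1)-\Pr(g(Z)=1\mid Y=1,S=0)\bigr|.
$$
It is *fair* if $\Delta(g)=0$ [2]. We write $g^*$ for a fair classifier of least risk.

**The estimator of [1].** An estimate $\hat\eta$ of $\eta$, with values in $[0,1]$, is built from $n$ labeled observations. An independent unlabeled sample $Z_1,\dots,Z_N$ is i.i.d. with law $P$ and has empirical measure $P_N$. Put $\hat p_s=P_N[\hat\eta I_s]$. For $\theta\in\mathbb R$ define
$$
\begin{aligned}
h&=\eta\,(I_1/p_1-I_0/p_0), &\qquad \hat h&=\hat\eta\,(I_1/\hat p_1-I_0/\hat p_0),\\
\varphi_\theta&=2\eta-1-\theta h, & \hat\varphi_\theta&=2\hat\eta-1-\theta\hat h,\\
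g_\theta&=\mathbf 1\{\varphi_\theta\ge0\}, & \hat g_\theta&=\mathbf 1\{\hat\varphi_\theta\ge0\},\\
D(\theta)&=P[hg_\theta], & \hat D(\theta)&=P_N[\hat h\hat g_\theta].
\end{aligned}
$$
Then $|\hat D(\theta)|$ is the empirical unfairness of $\hat g_\theta$ in [1, Definition 3.2]. The estimator is
$$
\hat g=\hat g_{\hat\theta},\qquad \hat\theta\in\operatorname*{arg\,min}_{\theta\in[-2,2]}|\hat D(\theta)|.
$$
The minimum is attained because $\hat D$ takes finitely many values. Any measurable choice of minimizer is allowed.

If $\hat p_s=0$, read $1/\hat p_s$ as $0$; the probability of this event will tend to zero. Remark B.1 of [1] instead adds two points from each group to the sample. This changes means of $[0,1]$-valued functions by at most $4/N$ and preserves symmetry in $Z_1,\dots,Z_N$, so our convergence proofs also apply to that version.

All limits are taken as $n,N\to\infty$, at arbitrary relative rates. The hypotheses of [1] are as follows.

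- **(H1)** (Assumption 2.2.) In each group, the law of $\eta$ has no atoms and gives positive mass to $[1/2,1]$.
- **(H2)** (Assumption 4.1(i).) $\varepsilon:=\mathbb E\,P|\hat\eta-\eta|\to0$.
- **(H3)** (Assumption 4.1(ii).) Almost surely $P[\hat\eta I_s]/PI_s\ge c_{n,N}$ for both $s$, where $c_{n,N}\to0$ and $c_{n,N}\sqrt N\to\infty$.
- **(H4)** (Assumption 4.3.) Almost surely, the law of $\hat\eta$ in each group has no atoms.

"No atoms" is the authors' stated meaning of these assumptions; see the text after Assumption 2.2, and Remark 4.4. Their formulas require continuity of the distribution functions only on $(0,1)$. Section 4 treats that literal reading, under which the theorem can fail.

**Theorem A** ([1, Theorem 4.5]). *Under (H1)–(H4), $\mathbb E\Delta(\hat g)\to0$ and $\lim\mathbb ER(\hat g)\le R(g^*)$.*

We prove the following stronger statement.

**Theorem 1.** *Assume that $p>0$, that $P(\eta=t)=0$ for every $t\in(0,1]$, and that $\varepsilon\to0$. Then $g^*$ exists, is unique up to $P$-null sets, and*
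$$
\mathbb E\,P|\hat g-g^*|\to0 .
$$
*Consequently $\mathbb E\Delta(\hat g)\to0$ and $\mathbb E|R(\hat g)-R(g^*)|\to0$.*

Hypotheses (H1) and (H2) imply those of Theorem 1, so Theorem A follows.

## 2. Previous work and what is new

**The original proof.** The proof in [1] occupies Appendices A–D. It derives $g^*$ from a dual problem by subgradient calculus. It then treats fairness and risk separately, using five lemmas, two intermediate theorems and a pseudo-oracle classifier. Its probabilistic tools include symmetrization, the contraction inequality, a VC bound, a second empirical-process bound for a Lipschitz class, and inverse moments of the binomial distribution.

**Later results.** I know of no other proof of Theorem A for this estimator. The closest results are these.

- Zeng, Jiang, Cheng and Dobriban [3] derive optimal fair classifiers from the Neyman–Pearson lemma. This addresses the population problem.
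- Denis, Elie, Hebiri and Hu [4] obtain finite-sample bounds for demographic parity. Xian and Zhao [5] obtain them for a class of constraints that includes Equal Opportunity. Both analyze different estimators, which solve an empirical dual problem with randomly perturbed scores.
- Hou and Zhang [6] give finite-sample guarantees for Equal Opportunity with labeled calibration data and a positive fairness tolerance. They control the data-dependent multiplier by a uniform VC bound.
- Khurana et al. [7], following Narasimhan, Vaish and Agarwal [8], prove plug-in consistency at a *fixed* multiplier. Sharma et al. [9] also work at a fixed multiplier. Their Remark 4.7 suggests a uniform law of large numbers for the data-dependent case.

**What is new.** We show that the data-dependent multiplier needs no uniform control. Monotonicity traps $\hat g$ between two classifiers with fixed multipliers, and both are close to $g^*$. Fairness and risk consistency then follow from this single comparison. The proof also removes (H3), (H4) and the condition on $[1/2,1]$ in (H1), and it gives convergence of the classifier itself.

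The ingredients are classical, and we prove what we use. Step 1 is the Neyman–Pearson argument, used for fairness in [3]. Step 2 is a fixed-threshold argument in the spirit of [7, 8]. Step 3 adapts the standard argument for monotone estimating equations [10, Lemma 5.10]. Here the root need not be unique, but all roots give the same classifier.

## 3. Proof of Theorem 1

Conditioning on $Z$ gives
$$
R(g)=P\eta-P[(2\eta-1)g],\qquad \Delta(g)=|P[hg]|. \tag{1}
$$

For each $z$, the map $\theta\mapsto\hat g_\theta(z)$ is monotone: nonincreasing if $\hat h(z)\ge0$, and nondecreasing if $\hat h(z)\le0$. Hence $\hat D$ is nonincreasing. For the same reason, so is $D$.

### Step 1. Every zero of $D$ gives $g^*$

On each group, $\varphi_\theta=c\eta-1$ for a constant $c$. It can therefore vanish only at a single, positive value of $\eta$, and so
$$
P(\varphi_\theta=0)=0\quad\text{for every }\theta. \tag{2}
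$$
By (2), $g_{\theta'}\to g_\theta$ almost everywhere as $\theta'\to\theta$. Dominated convergence gives
$$
P|g_{\theta'}-g_\theta|\to0\quad\text{as }\theta'\to\theta. \tag{3}
$$
Since $|h|\le 1/p$, the function $D$ is continuous.

As $p_1\le1$, the classifier $g_2$ vanishes on group 1, so $D(2)\le0$. Likewise $D(-2)\ge0$. Hence $D$ has a zero $\theta^*\in[-2,2]$. Dominated convergence also gives $D(+\infty)=P\min(h,0)=-1$ and $D(-\infty)=P\max(h,0)=1$. So the zeros of $D$ form a compact interval $[a,b]$.

Let $\theta\in[a,b]$, so that $g_\theta$ is fair. For any fair $g$ we have $P[h(g_\theta-g)]=0$, and (1) gives
$$
R(g)-R(g_\theta)=P[\varphi_\theta(g_\theta-g)]=P\bigl[|\varphi_\theta|\,|g_\theta-g|\bigr].
$$
By (2), this is positive unless $g=g_\theta$ almost everywhere. Thus $g_\theta$ is the unique optimal fair classifier. In particular,
$$
g_a=g_b=g^*\quad P\text{-almost everywhere}. \tag{4}
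$$

### Step 2. Convergence at a fixed $\theta$

Let $Z_0\sim P$ be a test point independent of all the data. Fix $\theta$. We claim that
$$
\Pr\bigl(\hat g_\theta(Z_0)\ne g_\theta(Z_0)\bigr)\to0
\qquad\text{and}\qquad
\hat D(\theta)\to D(\theta)\ \text{in probability}. \tag{5}
$$

Each $Z_i$ is independent of $\hat\eta$, so $\mathbb E|\hat\eta(Z_i)-\eta(Z_i)|=\varepsilon$. For a fixed $[0,1]$-valued function $f$, the variance of $P_Nf$ is at most $1/N$, so $\mathbb E|P_Nf-Pf|\le N^{-1/2}$. Hence
$$
\mathbb E|\hat p_s-p_s|\le\varepsilon+N^{-1/2}\to0 .
$$
It follows that $\hat\varphi_\theta(Z_i)\to\varphi_\theta(Z_i)$ in probability for $i=0,1$. By (2) the limit is almost surely nonzero, so
$$
q_i:=\Pr\bigl(\hat g_\theta(Z_i)\ne g_\theta(Z_i)\bigr)\to0\qquad(i=0,1).
$$
The case $i=0$ is the first claim.

The rule $\hat g_\theta$ depends symmetrically on $Z_1,\dots,Z_N$, so all these points have the same disagreement probability $q_1$. Using $|\hat\eta\hat g_\theta-\eta g_\theta|\le|\hat\eta-\eta|+|\hat g_\theta-g_\theta|$, we get
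$$
\mathbb E\bigl|P_N[\hat\eta\hat g_\theta I_s]-P[\eta g_\theta I_s]\bigr|\le\varepsilon+q_1+N^{-1/2}\to0 .
$$
Dividing by $\hat p_s$, which tends to $p_s>0$ in probability, and subtracting the two groups gives the second claim.

### Step 3. The sandwich

Fix $u<a$ and $v>b$, so that $D(u)>0=D(\theta^*)>D(v)$. Apply (5) at the three points $u,\theta^*,v$. With probability tending to one,
$$
\hat D(u)>|\hat D(\theta^*)|\qquad\text{and}\qquad \hat D(v)<-|\hat D(\theta^*)|.
$$
By the definition of $\hat\theta$, we have $|\hat D(\hat\theta)|\le|\hat D(\theta^*)|$. On the event above, therefore, $\hat D(u)>\hat D(\hat\theta)>\hat D(v)$, which forces $u<\hat\theta<v$. Monotonicity then gives $\hat g(z)\in\{\hat g_u(z),\hat g_v(z)\}$ for every $z$.

A union bound, together with (5) and (4), now yields
$$
\limsup\Pr\bigl(\hat g(Z_0)\ne g^*(Z_0)\bigr)\le P|g_u-g_a|+P|g_v-g_b|.
$$
Let $u\uparrow a$ and $v\downarrow b$. By (3) the right side tends to zero, so $\mathbb E\,P|\hat g-g^*|\to0$.

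Finally, (1) and $P[hg^*]=0$ give
$$
|R(\hat g)-R(g^*)|\le P|\hat g-g^*|,\qquad \Delta(\hat g)\le p^{-1}P|\hat g-g^*|.
$$
Taking expectations proves Theorem 1, and with it Theorem A. ∎

## 4. Complement: atoms at 1 and a finite-sample bound

Nothing in this section is used above. Call (H1)–(H4) the *literal hypotheses* when "no atoms" is weakened to "no atoms in $(0,1)$". Theorem 1 already allows $\eta$ to have an atom at $0$, and allows arbitrary atoms for $\hat\eta$. It remains to consider an atom of $\eta$ at $1$.

### The literal hypotheses are insufficient

Let $X$ be uniform on $[0,1]$ and let $S$ be an independent fair coin. Take
$$
\eta(x,1)=1,\qquad \eta(x,0)=x,\qquad \hat\eta=\eta .
$$
The literal hypotheses hold, with $p_1=1/2$ and $p_0=1/4$. Also $\Pr(X<t\mid Y=1,S=0)=t^2$ for $t\in[0,1]$. Suppose $\hat p_0,\hat p_1>0$, which holds with probability tending to one.

- If $\hat\theta>\hat p_1$, then $\hat g$ rejects all of group 1 and accepts every $x\ge1/2$ in group 0. Hence $\Delta(\hat g)\ge3/4$.
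- If $\hat\theta\le\hat p_1$, then $\hat g$ accepts all of group 1 and rejects every $x<\hat t:=(2+\hat p_1/\hat p_0)^{-1}$ in group 0. Hence $\Delta(\hat g)\ge\hat t^{\,2}$.

Since $\hat t\to1/4$ in probability, $\liminf\mathbb E\Delta(\hat g)\ge1/16$. So some condition beyond the literal hypotheses is necessary.

In this example $D$ has no zero. That is, the equation defining $\theta^*$ in [1, Proposition 2.3] has no solution. We now show that the literal statement can fail only in that situation.

### A bound without continuity assumptions

Extend $R$ and $\Delta$ by (1) to randomized classifiers, that is, $[0,1]$-valued functions $g$. Let $R^*$ be the infimum of the risk over fair randomized classifiers. Then $R^*\le R(g)$ for every fair classifier $g$. Put $r=|\hat D(\hat\theta)|$, and note that $r\le1$.

**Proposition 2.** *Assume only $p>0$, and put $B=(\varepsilon+3N^{-1/2})/p$. Then*
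$$
\mathbb E\Delta(\hat g)\le\mathbb Er+4B,\qquad \mathbb E|R(\hat g)-R^*|\le2\,\mathbb Er+9B .
$$

The proof is a condensed form of the Lagrangian comparison in [1]. It uses the Dvoretzky–Kiefer–Wolfowitz–Massart inequality [11]: for $N$ i.i.d. real random variables, the supremum distance $K$ between the empirical and true distribution functions satisfies $\Pr(K>x)\le2e^{-2Nx^2}$ for $x>0$. Integrating gives $\mathbb EK\le\sqrt{\pi/(2N)}$.

*Proof.* Put $W_s=\hat\eta I_s$ and
$$
\alpha=P|\hat\eta-\eta|,\qquad U=\sum_s\sup_{t\ge0}\bigl|(P_N-P)[W_s\mathbf 1\{W_s\ge t\}]\bigr|,\qquad \delta=\frac{\alpha+U}{p}.
$$
For $w\in[0,1]$ we have $w\mathbf 1\{w\ge t\}=\int_0^1\mathbf 1\{w\ge\max(t,y)\}\,dy$. So each supremum in $U$ is at most the distance $K$ for $W_s$. Conditioning on $\hat\eta$ gives $\mathbb EU\le3N^{-1/2}$, and hence $\mathbb E\delta\le B$.

It now suffices to prove, for each realization of the data,
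$$
\Delta(\hat g)\le r+4\delta,\qquad |R(\hat g)-R^*|\le2r+9\delta .
$$
Both bounds are trivial if $\delta>1/2$. Otherwise $\sum_s|\hat p_s-p_s|\le\alpha+U\le p/2$, so $\hat p_s\ge p/2$. Therefore
$$
P|\hat h-h|\le\sum_s\frac{P[|\hat\eta-\eta|I_s]+|\hat p_s-p_s|}{\hat p_s}\le\frac{4\alpha+2U}{p}.
$$
Since $\hat g$ thresholds $\hat\eta$ within each group, we also have $|P[\hat h\hat g]|\le r+2U/p$. Adding these bounds gives
$$
\Delta(\hat g)\le A:=P|\hat h-h|+|P[\hat h\hat g]|\le r+4\delta .
$$

Let $g$ be a fair randomized classifier. Pointwise, $\hat\varphi_{\hat\theta}\,(g-\hat g)\le0$. Fairness gives $|P[\hat hg]|\le P|\hat h-h|$. Using $|\hat\theta|\le2$ and $p\le1/2$, we obtain
$$
R(\hat g)-R(g)=P[(2\eta-1)(g-\hat g)]\le2\alpha+\hat\theta\,P[\hat h(g-\hat g)]\le2\alpha+2A\le2r+9\delta .
$$

For the reverse bound, let $T_s=P[\eta\hat gI_s]/p_s$. If $T_0=T_1$, then $R^*\le R(\hat g)$. Otherwise suppose $T_1>T_0$, the other case being symmetric. Multiplying $\hat g$ by $T_0/T_1$ on group 1 makes it fair. Since $2\eta-1\le\eta$, this raises the risk by at most $p_1(T_1-T_0)$. In all cases $R^*-R(\hat g)\le\Delta(\hat g)\le r+4\delta$. ∎

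**Corollary 3.** *Assume the literal hypotheses. Suppose also that either (a) $D$ has a zero, or (b) almost surely $P(\hat\eta=1)=0$. Then $\mathbb E\Delta(\hat g)\to0$ and $\mathbb ER(\hat g)\to R^*$. In particular, the conclusions of Theorem A hold.*

*Proof.* By Proposition 2, it suffices to show that $r\to0$ in probability.

(a) The function $D$ is nonincreasing and $D(-2)\ge0\ge D(2)$, so it has a zero $\theta^*\in[-2,2]$. Under the literal hypotheses, almost every point with $\varphi_\theta=0$ has $\eta=1$. Thus (2) can fail only at $\theta=p_1$ or $\theta=-p_0$, and Step 2 applies at every other $\theta$.

Let $\lambda\uparrow1$. At a point where $\varphi_{\theta^*}=0$ and $\eta=1$, we have $\varphi_{\lambda\theta^*}=1-\lambda>0$. Hence $g_{\lambda\theta^*}\to g_{\theta^*}$ almost everywhere, and $D(\lambda\theta^*)\to0$. For each fixed $\lambda<1$ close enough to $1$, Step 2 gives
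$$
r\le|\hat D(\lambda\theta^*)|\to|D(\lambda\theta^*)|\quad\text{in probability}.
$$
The limit can be made arbitrarily small, which proves the claim.

(b) Almost surely, the positive scores $\hat\eta(Z_i)$ are distinct. So at any $\theta$, at most one sample point per group changes its predicted label. When $\hat p_0,\hat p_1>0$, the step function $\hat D$ therefore has jumps of size at most $\sum_s1/(N\hat p_s)$. As in Step 1, $\hat D(-2)\ge0\ge\hat D(2)$. Hence $r\le\sum_s1/(N\hat p_s)$, which tends to zero in probability. ∎
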